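\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{A short proof of the $p^{\text{th}}$ variation theorem\\ for a class of fractal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schied and Zhang determined the $p^{\text{th}}$ variation, along the $b$-adic partitions, of the functions $\sum_m\alpha^m\phi(b^mt)$ with a periodic Lipschitz base function $\phi$. We give a short, self-contained proof of their theorem. In the rough regime, all assertions are read off from a single inequality, which is valid for every time $t$ and every exponent $p\ge1$. It is obtained by averaging over blocks of $b^j$ consecutive increments. The same argument gives a rate of convergence and identifies the signed $p^{\text{th}}$ variation for a general base function.
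\end{abstract}

\section{Introduction}

The roughness of a continuous trajectory $f:[0,1]\to\mathbb R$ is reflected in the behavior of the sums
\[
\sum\big|f(t_{i+1})-f(t_i)\big|^p
\]
along finer and finer partitions. Gatheral et al.~\cite{GJR} used such sums to argue that volatility is rougher than Brownian motion. When the sums over $[0,t]$ converge to a continuous function of $t$, the limit is called the $p^{\text{th}}$ variation of $f$. Its existence is the basic hypothesis in the pathwise It\^o calculus of F\"ollmer~\cite{F} and of Cont and Perkowski~\cite{CP}.

Explicit functions with nontrivial $p^{\text{th}}$ variation come from fractal geometry. Mishura and Schied~\cite{MS} treated the Takagi--Landsberg functions. Schied and Zhang~\cite[Theorem 2.1]{SZ} then proved a general theorem, which also covers the Weierstra\ss\ and Takagi--van der Waerden functions. Extensions to H\"older continuous base functions and further refinements are given in~\cite[Appendix A]{SZ2} and by Barczy and Kern~\cite{BK}, and the case of critical roughness is analyzed in~\cite{HSZ,BK2}. See also Cont~\cite[Section 6.3]{C} for the effect of changing the partitions, and Das et al.~\cite{DKL} for the construction of functions with prescribed $p^{\text{th}}$ variation.

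In this note, we simplify the proof of the theorem of Schied and Zhang, which is restated as Theorem~\ref{thm} below. The proof in~\cite{SZ} first settles the time $t=1$. For the critical exponent, it then reaches the times $b^{-\nu}$ by iterating a functional equation, the other $b$-adic times by translation, and the remaining times by a sandwich argument. The first two of these steps rely on a perturbation lemma. The degenerate case of bounded variation has its own argument, and divergence for small exponents and $t<1$ is referred to~\cite{MS}.

We replace all these steps by one estimate, Lemma~\ref{lemma}. Its proof rests on the fact that any $b^j$ consecutive integers form a complete residue system modulo $b^j$. As a consequence, every block of $b^j$ consecutive increments has almost the same empirical distribution, wherever it is located. No distinction of cases in $t$ or $p$ is needed, and limits are taken only at the very end.

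The expansion~\eqref{increment} of the increments and its interpretation through random digits are due to Schied and Zhang~\cite[Lemma 2.3]{SZ}; we derive again what we need. The closest precursor of our treatment of $t<1$ is the argument of Han et al.~\cite{HSZ} for critical roughness, which approximately decouples the time constraint from the increment by separating leading and trailing digits. Splitting a range of summation according to the digits of its length is the classical device for bounding the discrepancy of the van der Corput sequence; see~\cite[Chapter 2]{KN}.

Section~\ref{general} contains the theorem and its complete proof. Section~\ref{signed}, on which that proof does not depend, deals with the signed $p^{\text{th}}$ variation and with an example in which our rate of convergence is attained.

\section{General results}\label{general}

Fix an integer $b\ge2$, a number $\alpha$ with $0<|\alpha|<1$, and a $1$-periodic function $\phi:\mathbb R\to\mathbb R$ with $\phi(0)=0$ and Lipschitz constant $C>0$. The uniformly convergent series
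\begin{equation}\label{f}
f(t):=\sum_{i=0}^\infty\alpha^i\phi(b^it),\qquad t\in[0,1],
\end{equation}
defines a continuous function. For $p\ge1$, $t\in[0,1]$, and $n\in\mathbb N$, we write
\[
\Delta_{n,k}:=f((k+1)b^{-n})-f(kb^{-n})\qquad\text{and}\qquad V_{p,t,n}:=\sum_{k=0}^{\lfloor tb^n\rfloor}|\Delta_{n,k}|^p .
\]
As in~\cite{SZ}, we put $f(t):=f(1)$ for $t>1$, so that only the indices $k<b^n$ contribute. The slopes
\[
\lambda_{m,k}:=b^m\big(\phi((k+1)b^{-m})-\phi(kb^{-m})\big),\qquad m\in\mathbb N,\ k\in\mathbb Z,
\]
satisfy $|\lambda_{m,k}|\le C$ and depend on $k$ only through its residue modulo $b^m$. Finally, let $U_1,U_2,\dots$ be independent and uniformly distributed on $\{0,\dots,b-1\}$, and put $R_0:=0$ and
\[
R_m:=\sum_{i=1}^mU_ib^{i-1},\qquad Y_m:=\lambda_{m,R_m},\qquad m\in\mathbb N.
\]
Then $R_j$ is uniform on $\{0,\dots,b^j-1\}$, and $R_j\equiv R_m\pmod{b^m}$ for $m\le j$.

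\begin{theorem}[Schied and Zhang~\cite{SZ}]\label{thm}
The function~\eqref{f} has the following properties.
\begin{enumerate}[\rm(a)]
\item For $|\alpha|<1/b$, it is of bounded variation.
\item For $|\alpha|=1/b$, we have $\lim_nV_{p,t,n}=0$ whenever $p>1$ and $t\in[0,1]$.
\item For $1/b<|\alpha|<1$, put $q:=-\log_{|\alpha|}b$ and
\begin{equation}\label{Z}
Z:=\sum_{m=1}^\infty(\alpha b)^{-m}Y_m.
\end{equation}
Then $f$ has bounded variation precisely when $Z=0$ almost surely. If this is not the case, then for every $t\in(0,1]$,
\begin{equation}\label{limit}
\lim_{n\uparrow\infty}V_{p,t,n}=\begin{cases}0&\text{for }p>q,\\ t\cdot\E[|Z|^q]&\text{for }p=q,\\ +\infty&\text{for }p<q.\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{BV}
The assertions about bounded variation are also statements about the sums $V_{p,t,n}$, because the total variation of $f$ equals $\sup_nV_{1,1,n}$. Indeed, since $f$ is continuous, it suffices to consider partitions with $b$-adic rational points. Each of these is refined by some grid $\{kb^{-n}:0\le k\le b^n\}$, and refining cannot decrease the sum of the absolute increments.
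\end{remark}

To prepare for the proof, let $0\le k<b^n$. The terms with $i\ge n$ in~\eqref{f} vanish at all multiples of $b^{-n}$. Substituting $m=n-i$ in the others gives
\begin{equation}\label{increment}
\alpha^{-n}\Delta_{n,k}=\sum_{m=1}^n(\alpha b)^{-m}\lambda_{m,k}.
\end{equation}
Our only lemma comes from comparing this sum with~\eqref{Z}.

\begin{lemma}\label{lemma}
Suppose that $|\alpha|>1/b$, and let $M:=C\sum_{m\ge1}|\alpha b|^{-m}$. Then, for all $p\ge1$, $t\in[0,1]$, and $n\in\mathbb N$,
\begin{equation}\label{main}
\Big|V_{p,t,n}-t\,(|\alpha|^pb)^n\,\E[|Z|^p]\Big|\le\frac{2pbM^p}{1-|\alpha|}\,|\alpha|^{(p-1)n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I\subset\{0,\dots,b^n-1\}$ be a block of $b^j$ consecutive integers, where $0\le j\le n$, and let $K$ be the unique element of $I$ with $K\equiv R_j\pmod{b^j}$. Then $K$ is uniform on $I$, and $\lambda_{m,K}=Y_m$ for $m\le j$. So the series~\eqref{increment} for $\alpha^{-n}\Delta_{n,K}$ and~\eqref{Z} for $Z$ have the same first $j$ terms. Hence these two random variables, which take values in $[-M,M]$, differ by at most $2M|\alpha b|^{-j}$. As $G(x):=|x|^p$ has Lipschitz constant $pM^{p-1}$ on $[-M,M]$, we get
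\begin{equation}\label{block}
\Big|\sum_{k\in I}G(\alpha^{-n}\Delta_{n,k})-b^j\,\E[G(Z)]\Big|
=b^j\,\Big|\E\big[G(\alpha^{-n}\Delta_{n,K})-G(Z)\big]\Big|\le2pM^p|\alpha|^{-j}.
\end{equation}

The sum $V_{p,t,n}$ runs over $0\le k<N$, where $N:=\min\{\lfloor tb^n\rfloor+1,b^n\}$. Writing $N$ in base $b$, we cut this range into blocks, with at most $b-1$ blocks of each length $1,b,\dots,b^n$. We add up~\eqref{block} over these blocks and use $|N-tb^n|\le1$ and $|G(Z)|\le M^p$ to obtain
\[
\Big|\sum_{k=0}^{N-1}G(\alpha^{-n}\Delta_{n,k})-tb^n\,\E[G(Z)]\Big|
\le M^p+2p(b-1)M^p\sum_{j=0}^n|\alpha|^{-j}\le\frac{2pbM^p}{1-|\alpha|}\,|\alpha|^{-n}.
\]
Multiplying by $|\alpha|^{pn}$ gives~\eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
{\bf (a) and (b).} By~\eqref{increment}, we have $|\Delta_{n,k}|\le Cb^{-n}\sum_{i=0}^{n-1}|\alpha b|^i$. In case (a), this gives $V_{1,1,n}\le C/(1-|\alpha|b)$, and Remark~\ref{BV} applies. In case (b), it gives $V_{p,t,n}\le(Cn)^pb^{(1-p)n}\to0$.

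{\bf (c).} By~\eqref{main}, the difference $V_{1,1,n}-(|\alpha|b)^n\E[|Z|]$ is bounded in $n$. Since $|\alpha|b>1$, Remark~\ref{BV} shows that $f$ has bounded variation if and only if $\E[|Z|]=0$. Otherwise, $t\,\E[|Z|^p]>0$ for $t>0$. The factor $(|\alpha|^pb)^n$ in~\eqref{main} tends to $0$ for $p>q$, equals $1$ for $p=q$, and tends to $+\infty$ for $p<q$. The right-hand side of~\eqref{main} is bounded in $n$ for each $p\ge1$, and it tends to $0$ for $p\ge q$ because $q>1$. This proves~\eqref{limit}.
\end{proof}

\section{Signed $p^{\text{th}}$ variation and an example}\label{signed}

For odd integers $p$, pathwise It\^o calculus involves the sums of $(\Delta_{n,k})^p$ without absolute values; see~\cite[Remark 1.7]{CP}. When $\phi$ is a skewed tent map, the limit in the next corollary is part of~\cite[Theorem 3.4]{SZ}, where it is derived by means of a second perturbation lemma. Here it requires no new argument and no further assumption on $\phi$.

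\begin{corollary}
Suppose that $|\alpha|>1/b$ and that $q=-\log_{|\alpha|}b$ is an odd integer. Then, uniformly in $t\in[0,1]$,
\[
\lim_{n\uparrow\infty}\,(\operatorname{sgn}\alpha)^n\sum_{k=0}^{\lfloor tb^n\rfloor}(\Delta_{n,k})^q=t\cdot\E[Z^q].
\]
\end{corollary}

\begin{proof}
On $[-M,M]$, the function $G(x):=x^q$ is bounded by $M^q$ and has Lipschitz constant $qM^{q-1}$. Therefore both displays in the proof of Lemma~\ref{lemma} hold for this $G$, with $p=q$. Multiply the second one by $b^{-n}$ and note that $(\alpha^qb)^{-n}=(\operatorname{sgn}\alpha)^n$ and $|\alpha b|^{-n}\to0$.
\end{proof}

Lemma~\ref{lemma} shows that $V_{q,t,n}$ converges uniformly in $t$, with an error of order at most $|\alpha|^{(q-1)n}$. One of the skewed tent maps of~\cite{SZ} shows that this order cannot be improved in general.

\begin{example}
Let $b=3$ and $\alpha=3^{-1/4}$, so that $q=4$ and $\gamma:=(\alpha b)^{-1}=\alpha^{q-1}$. Let $\phi$ have slope $2$ on $[0,1/3]$ and slope $-1$ on $[1/3,1]$. Then $Y_m=2$ if $U_m=0$, and $Y_m=-1$ otherwise. So the $Y_m$ are independent and centered, with $\E[Y_m^3]=2$. Put $S_n:=\sum_{m=1}^{n-1}\gamma^mY_m$. Since $\lambda_{n,k}=2$ for $0\le k<3^{n-1}$, formula~\eqref{increment} gives
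\[
V_{4,1/3,n}=\tfrac13\E\big[(S_n+2\gamma^n)^4\big]+O(3^{-n})=\tfrac13\E[S_n^4]+\tfrac83\gamma^n\E[S_n^3]+o(\gamma^n),
\]
where the term $O(3^{-n})$ accounts for $k=3^{n-1}$. Moreover, $Z-S_n$ is centered, independent of $S_n$, and bounded by a constant times $\gamma^n$. Hence $\E[Z^4]=\E[S_n^4]+O(\gamma^{2n})$. Using $\E[S_n^3]=2\sum_{m=1}^{n-1}\gamma^{3m}$, we conclude that
\[
\lim_{n\uparrow\infty}\gamma^{-n}\Big(V_{4,1/3,n}-\tfrac13\E[Z^4]\Big)=\frac{16\gamma^3}{3(1-\gamma^3)}>0.
\]
\end{example}

\end{document}
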